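# A two-photon linear-optical cloner that is optimal for every distribution of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that passive linear optics and one ancilla photon suffice for optimal $1\to2$ cloning of qubits drawn from an arbitrary distribution on the Bloch sphere. The success probability is independent of the input and is at least $1/4$. No two-photon device can guarantee more than $0.257$. The multifunctional cloner of Lemr *et al.* requires axial symmetry, and its ideal success probability drops to $1/6$. For all axisymmetric and all zero-mean distributions we find the largest possible success probability exactly, and it is never below $1/3$. For mirror phase-covariant cloning it is up to three times the earlier value and needs no filters. We also give the optimal fidelity in closed form for an open set of distributions without any symmetry.

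*Introduction.* An unknown quantum state cannot be copied exactly, and the best approximate copy depends on what is known about the state in advance. Optimal $1\to2$ qubit cloners have been derived for the uniform distribution (universal cloning, UC) [1], for two states [2], for a circle of latitude (phase-covariant cloning, PCC) [3,4], and for two mirror-image circles (mirror phase-covariant cloning, MPCC) [5]. All axisymmetric distributions were solved in Ref. [6], and further special cases are treated in Ref. [7]. Any given distribution can be handled numerically by semidefinite programming [8,9].

Optical cloners have been designed for particular families of states. The PCC works with probability $1/3$ on a polarization-dependent beam splitter [4,10]. Lemr *et al.* [11], following Ref. [12], added filters and a randomly switched ancilla. They obtained one device for UC, PCC and MPCC, which can also be set for other axisymmetric cloners. For the MPCC with parameter $\Lambda^2\in[1/2,1]$, its ideal success probability is $1/(6\Lambda^2)$. More recently, a programmable interferometer was trained to clone selected sets of states [13]. Success probabilities close to one are possible in principle with many ancilla photons [14].

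Here we keep the single ancilla photon of Ref. [11] and ask two questions. Which distributions can be cloned optimally with it, and how often can the cloning succeed? The first question is not trivial, since most two-qubit gates cannot be realized with two photons at all [15]. We answer it completely. We answer the second exactly for two large classes of distributions, and to within 3% in the worst case. The work is theoretical and assumes ideal components. Proofs are in the Supplementary material.

*Cloning of an arbitrary distribution.* Let $\mathbf r$ be the Bloch vector of the input. A distribution, or *prior*, enters only through its moments
$$\mathbf m=\langle\mathbf r\rangle,\qquad M=\langle\mathbf r\mathbf r^{T}\rangle .$$
A cloner is *optimal* if it maximizes, among all channels, the single-copy fidelity $F$ averaged over the prior and over the two clones. If $M$ has rank one, the prior lives on two orthogonal states, which a polarizing beam splitter copies perfectly with probability $1/2$. From now on we assume $\operatorname{rank}M\ge2$.

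Suppose that $M\mathbf v=\mathbf m$ for some $|\mathbf v|<1$. Define
$$\Gamma=\left(\frac{M^2-\mathbf m\mathbf m^T}{1-|\mathbf v|^2}\right)^{1/2},\qquad 
T=\begin{pmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{pmatrix},\tag{1}$$
where $a_j$ are the eigenvalues of $\Gamma$, and use the principal axes of $\Gamma$ as coordinates. The largest eigenvalue $E$ of $T$ is the largest root of
$$E^3-(a_1^2+a_2^2+a_3^2)E-2a_1a_2a_3=0 .$$
Let $(g_1,g_2,g_3)$ be its positive unit eigenvector, and put $p_j=1-2g_j^2$.

**Theorem 1.** *Every cloner satisfies $F\le(1+E)/2$. The bound is attained if $\mathbf m=0$. For invertible $M$ it is attained if and only if*
$$\sum_j\left(\frac{m_j}{a_jp_j}\right)^2\le1.\tag{2}$$

For $\mathbf m=0$ the optimum belongs to the known Pauli cloners [16], and with axial symmetry the formula reduces to the fidelity of Ref. [5]. Condition (2), however, requires no symmetry. For all remaining priors, the Supplementary material shows that an optimal cloner can be chosen from two simple types.

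*Optical setup.* The input photon and one ancilla photon enter a passive network with any number of vacuum modes. Each of the two output ports consists of two polarization modes. A run succeeds when each port holds one photon.

Let $A_i$ be the $2\times2$ amplitude matrix from the input to port $i$, and let $u_i\in\mathbb C^2$ be the amplitude from the ancilla to port $i$. A successful run applies
$$K=A_1\otimes u_2+u_1\otimes A_2 .\tag{3}$$
Such a network exists exactly when $\left(\begin{smallmatrix}A_1&u_1\\A_2&u_2\end{smallmatrix}\right)$ is a contraction [15,17]. We say that it *loses no ancilla light* if $\|u_1\|^2+\|u_2\|^2=1$.

A *device* selects a network at random, independently of the input. It realizes a channel $\mathcal E$ with probability $P$ if its postselected map equals $P\mathcal E$. This model contains the setup of Ref. [11].

Define the *cost* $c(K)$ as the infimum of the numbers $C$ for which $K/\sqrt C$ has the form (3) for some network. Suppose that the Kraus operators $K_i$ of $\mathcal E$ are realized at costs $C_i$. Choosing the $i$th network with probability proportional to $C_i$ gives
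$$P=1\Big/\sum_iC_i.\tag{4}$$
Optimizing such a switching scheme over Kraus decompositions is the idea of Piani *et al.* [18], who treated one-photon channels. For two photons, the cost is no longer an operator norm and must be found first.

*Results.* Our main result is the following.

**Theorem 2.**

(a) *Every channel from one qubit to two qubits can be realized with $P\ge1/6$.*

(b) *For every prior, an optimal cloner can be realized with $P\ge1/4$. At most two networks are needed, and they lose no ancilla light.*

(c) *There is a prior for which no device realizes an optimal cloner with $P>10/39\approx0.2564$. There is also a prior for which no device that loses no ancilla light exceeds $P=1/4$.*

Part (a) covers asymmetric cloners and any other figure of merit. Thus the worst-case rate of Ref. [11] is available for every $1\to2$ operation.

For a prior with $\mathbf m=(0,0,m)$ and $M=\operatorname{diag}(a,a,1-2a)$, the optimal cloner has the Kraus operators [6]
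$$\begin{aligned}K_H&=\cos\alpha_+|00\rangle\langle0|+\sin\alpha_-|\psi_+\rangle\langle1|,\\ K_V&=\cos\alpha_-|11\rangle\langle1|+\sin\alpha_+|\psi_+\rangle\langle0|,\end{aligned}\tag{5}$$
where $|\psi_\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. Let $P_{\max}$ be the largest success probability over all devices and all optimal cloners for a given prior.

**Theorem 3.** *For axisymmetric moments,*
$$P_{\max}=\frac1{2+\sin^2\alpha_++\sin^2\alpha_-}.\tag{6}$$
*For any prior with $\mathbf m=0$,*
$$P_{\max}=\frac{1}{4(1-g_{\rm mid}^2)},\tag{7}$$
*where $g_{\rm mid}$ is the median of $g_1,g_2,g_3$. Both values are at least $1/3$.*

For the MPCC, $\cos\alpha_\pm=\Lambda$. The optimum is then reached by the setup of Ref. [11] with its filters removed and its beam-splitter transmittances tuned to
$$\mu,\nu=\frac12\left(1\pm\frac{\Lambda}{\sqrt{2-\Lambda^2}}\right).$$
The success probabilities compare as follows.

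| Prior | Ideal device of Refs. [11,12] | This work |
|---|---|---|
| MPCC | $1/(6\Lambda^2)$ | $1/(4-2\Lambda^2)$, optimal |
| PCC, $\Lambda^2=1/2$ | $1/3$ | $1/3$, optimal |
| UC, $\Lambda^2=2/3$ | $1/4$ | $3/8$, optimal |
| Near the poles, $\Lambda^2\to1$ | $1/6$ | $1/2$, optimal |
| Any zero-mean prior | not covered | Eq. (7), optimal |
| Any prior | not covered | at least $1/4$ |

For the PCC, only the optimality is new. For the UC, $3/8$ is also the total yield of the symmetrization cloner [19] if the bunched pairs in both of its arms are split.

As an example without axial symmetry, consider the Bennett-Brassard protocol with basis probabilities $a\ge b$. Theorems 1 and 3 give
$$F=\frac{1+\sqrt{a^2+b^2}}2,\qquad P_{\max}=\frac{a^2+b^2}{2a^2+4b^2}.$$

*Conclusions.* One ancilla photon is enough to clone optimally under any prior knowledge, with success in at least one run out of four. This guarantee is exactly optimal for networks that lose no ancilla light. For unrestricted two-photon networks the best guarantee lies between $1/4$ and $10/39$, and we have not determined it. The general construction requires solving a small semidefinite program and finding a zero of one function on the Bloch sphere. For axisymmetric priors it only requires retuning a beam splitter.

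---

# Supplementary material

## I. Optimality proof of the cloners

### A. Average fidelity and duality

Let $J_j=(\sigma_j\otimes1+1\otimes\sigma_j)/2$. For the triplet space we use the basis $e_j=(\sigma_j\otimes1)|\psi_-\rangle$, that is,
$$e_1=\frac{|11\rangle-|00\rangle}{\sqrt2},\qquad e_2=\frac{i(|00\rangle+|11\rangle)}{\sqrt2},\qquad e_3=|\psi_+\rangle .$$
Then $J_je_l=i\sum_k\epsilon_{jlk}e_k$, and joint rotations of the two qubits act as real rotations. Real parts, transposes and the bilinear dot product refer to this basis.

A channel with Kraus operators $K_i$ has $2F-1=\sum_if(K_i)$, where
$$f(K)=\sum_j\operatorname{Tr}(J_jKw_jK^\dagger),\qquad w_j=\tfrac12\big[m_j+(M\boldsymbol\sigma)_j\big].$$
Maximizing $F$ is a strictly feasible semidefinite program [8]. By duality, $2F_{\max}-1$ is the minimum of $\operatorname{Tr}Y$ over Hermitian $Y$ satisfying
$$q(K):=\operatorname{Tr}(KYK^\dagger)-f(K)\ge0\quad\text{for all }K .$$
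Fix a minimizer $Y$. A channel is optimal exactly when its Kraus operators lie in
$$\mathcal N=\Big\{K:\ KY=\sum_jJ_jKw_j\Big\}.$$

Taking $K=|\beta\beta\rangle\langle\xi|$ shows that $Y\ge\pm w_j$. A null vector of $Y$ would therefore be annihilated by every $w_j$, which forces $\operatorname{rank}M=1$. Hence $Y>0$. Since $J_j|\psi_-\rangle=0$, every $K\in\mathcal N$ maps into the triplet space.

### B. Proof of Theorem 1

We remove $\mathbf m$ by a filter on the input, as in the Lorentz normal form of two-qubit states [20].

Let $L_0=(1+\mathbf v\cdot\boldsymbol\sigma)^{-1/2}$. Let $B$ act as $1$ along $\mathbf v$ and as $(1-|\mathbf v|^2)^{-1/2}$ on the orthogonal plane. Treating components parallel and orthogonal to $\mathbf v$ separately gives, for real $\mathbf x$,
$$L_0(\mathbf x\cdot\mathbf w)L_0=\tfrac12(BM\mathbf x)\cdot\boldsymbol\sigma .$$
Since $MB^2M=\Gamma^2$ and $\det BM\ge0$, we have $BM=O\Gamma$ with $O\in SO(3)$. Put $L=UL_0$, where the unitary $U$ rotates Bloch vectors by $O^T$. Then
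$$Lw_jL^\dagger=\tfrac12a_j\sigma_j,\qquad (LL^\dagger)^{-1}=1+\mathbf y\cdot\boldsymbol\sigma,$$
where $\mathbf y=O^T\mathbf v$ and $\Gamma\mathbf y=MB\mathbf v=\mathbf m$.

Write $K=K'L$, and write the triplet part of $K'$ as $\sum_l|e_l\rangle\langle\varphi_l|\sigma_l$. The map $K'\mapsto\sum_ja_jJ_jK'\sigma_j$ acts on the triple $(\varphi_1,\varphi_2,\varphi_3)$ as the matrix $T$. At least two $a_j$ are positive, so $T$ is irreducible. By the Perron–Frobenius theorem, $E$ is simple and all $g_j>0$. Therefore
$$f(K)\le\tfrac12E\operatorname{Tr}K'^\dagger K',$$
with equality exactly for the operators
$$K_\chi=GS_\chi L,\qquad G=\operatorname{diag}(g_j),\qquad S_\chi=\sum_j|e_j\rangle\langle\chi^\perp|\sigma_j .\tag{S1}$$
Here $\chi\in\mathbb C^2$ and $\chi^\perp=(-\chi_1^*,\chi_0^*)$. Trace preservation gives $\sum_i\operatorname{Tr}K_i'^\dagger K_i'=\operatorname{Tr}(LL^\dagger)^{-1}=2$. Hence $2F-1\le E$.

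The eigenvalue equation gives $Ep_1=2a_1g_2g_3$ and its cyclic permutations, so $0\le p_j\le1$. Put $\Pi=\operatorname{diag}(p_j)$. For unit $\chi$ with Bloch vector $\mathbf n$,
$$S_\chi^\dagger G^2S_\chi=\tfrac12(1+\Pi\mathbf n\cdot\boldsymbol\sigma).\tag{S2}$$
Thus a family $K_{\chi_i}$ forms a channel exactly when $\sum_i|\chi_i\rangle\langle\chi_i|=1+\mathbf s\cdot\boldsymbol\sigma$ with
$$\mathbf y=\Pi\mathbf s,\qquad|\mathbf s|\le1.\tag{S3}$$
For invertible $M$, this is condition (2). For $\mathbf m=0$, take $\mathbf v=\mathbf s=0$ and $L=1$. ∎

### C. The form of an optimal cloner for any prior

**Proposition.** *For every prior, some optimal cloner is of one of three types:*

1. *an isometry;*
2. *a channel with two Kraus operators whose span contains a nonzero operator $|\beta\beta\rangle\langle\xi|$;*
3. *a channel with two Kraus operators spanning the family* (S1), *with* (S3) *satisfied.*

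*Proof.* The optimal channels form a compact face of the set of channels, so one of them is extreme. An extreme channel with a qubit input has at most two Kraus operators [21]. Suppose that it has two independent ones, and put $h_j=\operatorname{Tr}(w_jY^{-1})$.

First let $\mathbf h=0$. Write $Y=y_0(1+\mathbf v\cdot\boldsymbol\sigma)$ with $|\mathbf v|<1$. Then $\mathbf h=0$ means $M\mathbf v=\mathbf m$, so Sec. I B applies and $LYL^\dagger=y_0$. The form $q$ is nonnegative and has a nontrivial kernel. Hence $y_0=E/2$ and $\mathcal N$ is the family (S1). This is type 3.

Now let $\mathbf h\ne0$. Regard $K\in\mathcal N$ as a $3\times2$ matrix and put $\varepsilon=i\sigma_2$. We have
$$K=\sum_jJ_jK(h_j/2+X_j)$$
with traceless $X_j$. Multiply on the right by $\varepsilon K^T$ and take the trace. The matrices $K\varepsilon K^T$ and $J_j$ are antisymmetric, while $KX_j\varepsilon K^T$ is symmetric. What remains is
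$$\mathbf h\cdot\big(K|0\rangle\times K|1\rangle\big)=0 .$$
So the projection of every $K\in\mathcal N$ onto the plane $\mathbf h^\perp$ is a singular $2\times2$ matrix.

A linear space of singular $2\times2$ matrices has a common null vector or has all its ranges in one line. In the first case, all our Kraus operators map this vector into $\mathbb C\mathbf h$, so a nonzero combination annihilates it. In the second case, they all map into a fixed plane, so the determinant of some nonzero combination vanishes.

In both cases the span contains a rank-one operator $|\Psi\rangle\langle\xi|$. The equation defining $\mathcal N$ then gives
$$\langle\xi|Y|\xi\rangle\,\Psi=\sum_j\langle\xi|w_j|\xi\rangle\,J_j\Psi .$$
Thus $\Psi$ is an eigenvector of a spin component with positive eigenvalue, so $\Psi\propto|\beta\beta\rangle$. This is type 2. ∎

### D. Axisymmetric priors

Reference [6] shows that cloners of the form (5) are optimal. For an upper bound on $P$, we also need to know that there are no others.

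Take $m\ge0$. Averaging over rotations about the axis, we may take $Y=\operatorname{diag}(y_0,y_1)$. Write $w_3=\operatorname{diag}(w_+,w_-)$ with $w_\pm=(m\pm M_{33})/2$. On the triplet space, $q$ splits into two blocks,
$$\begin{pmatrix}y_0-w_+&-a/\sqrt2\\-a/\sqrt2&y_1\end{pmatrix},\qquad\begin{pmatrix}y_1+w_-&-a/\sqrt2\\-a/\sqrt2&y_0\end{pmatrix},$$
and two scalars. The blocks act on the matrix elements present in $K_H$ and $K_V$, respectively. The scalars are $y_0+w_+>0$ and $y_1-w_-$.

Suppose that $y_1=w_-$. Then $w_->0$, the first block requires $y_0\ge w_++a^2/(2y_1)$, and the second block is strictly positive. Moreover,
$$w_-\le\tfrac12\big(\sqrt{M_{33}}-M_{33}\big)\le\tfrac14(1-M_{33})=a/2 .$$
Raising $y_1$ slightly therefore allows $y_0$ to fall faster than $y_1$ rises. This contradicts the minimality of $\operatorname{Tr}Y$, so $y_1>w_-$.

Hence $\mathcal N$ is spanned by null vectors of the two blocks. Trace preservation excludes coherence between them, so every optimal cloner has the form (5).

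If only one operator occurs, then $\sin^2\alpha_++\sin^2\alpha_-=1$. If both occur, then $\tan\alpha_+\tan\alpha_-=a^2/(2y_0y_1)\le1$. In all cases,
$$\sin^2\alpha_++\sin^2\alpha_-\le1.\tag{S4}$$
Trace preservation fixes the weights of the two null vectors unless $a^2=2y_0y_1$, in which case (S4) is an equality. The left side of (S4) is thus the same for all optimal cloners.

## II. The cost of a Kraus operator

### A. The network

The cost is homogeneous of degree two. It is unchanged by local unitaries and by complex conjugation.

For unit vectors $\beta_1,\beta_2$, define the row vectors
$$k_0=\langle\beta_1\beta_2|K,\qquad k_1=\langle\beta_1\beta_2^\perp|K,\qquad k_2=\langle\beta_1^\perp\beta_2|K .$$
For $x_1,x_2\ge0$ with $\tau=x_1+x_2\le1$, put $z=\tau-4x_1x_2$ and
$$W=\frac{k_0^\dagger k_0}{z}+\frac{k_1^\dagger k_1}{x_1}+\frac{k_2^\dagger k_2}{x_2}.\tag{S5}$$
A zero denominator is allowed only with a zero numerator, and that term is then omitted. We write $d=(x_1-x_2)/\tau$ and $D=d^2$. For $\tau=1$ we have $z=D$.

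**Lemma 1.** (i) *If $\langle\beta_1^\perp\beta_2^\perp|K=0$ and $\tau=1$, then $K$ is realized at cost $\|W\|$ by a network that loses no ancilla light.*

(ii) *If a network with $u_i=\sqrt{x_i}\beta_i$ realizes $K$, then $\langle\beta_1^\perp\beta_2^\perp|K=0$ and $W\le1$.*

*Proof.* (i) Take $u_i=\sqrt{x_i}\beta_i$ and
$$A_1=-\frac{\sqrt{x_2}}{d}\beta_1k_0+\frac{\beta_1^\perp k_2}{\sqrt{x_2}},\qquad A_2=\frac{\sqrt{x_1}}{d}\beta_2k_0+\frac{\beta_2^\perp k_1}{\sqrt{x_1}} .$$
Then Eq. (3) holds, $\sum_iu_i^\dagger A_i=0$, and $\sum_iA_i^\dagger A_i=W$. Dividing both $A_i$ by $\|W\|^{1/2}$ gives a contraction.

(ii) The first claim follows from Eq. (3). For the second, include all loss modes, so that the network is an isometry. The ancilla goes to a unit vector $u$, and a unit input $\psi$ goes to a unit vector orthogonal to $u$.

The components of the latter along $\beta_2^\perp$ in port 2 and along $\beta_1^\perp$ in port 1 are $k_1\psi/\sqrt{x_1}$ and $k_2\psi/\sqrt{x_2}$. Call the rest of that vector $o$. It is still orthogonal to $u$.

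The number $k_0\psi$ is the inner product of $\sqrt{x_2}\beta_1\oplus\sqrt{x_1}\beta_2$ with $o$. The part of the former vector orthogonal to $u$ has squared norm $z$. Hence $|k_0\psi|^2\le z\|o\|^2$. Adding the three contributions gives $\langle\psi|W|\psi\rangle\le1$. ∎

**Proof of Theorem 2(a).** The orthogonal complement of the range of $K$ has dimension at least two, so it contains a product vector. Apply Lemma 1(i) with $D=1/3$:
$$\operatorname{Tr}W=3\operatorname{Tr}K^\dagger K-3d\big(\|k_1\|^2-\|k_2\|^2\big).$$
For one sign of $d$, this is at most $3\operatorname{Tr}K^\dagger K$. The costs of the Kraus operators therefore sum to at most 6. ∎

### B. Operators with symmetric output

Every two-dimensional subspace of the triplet space contains a real unit vector. Choose the phase of the orthogonal unit vector $\phi$ so that $\phi\cdot\phi=-(1-\eta)$ with $0\le\eta\le1$. After a joint rotation, the subspace is spanned by $e_3$ and
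$$\phi=-\sqrt{\eta/2}\;e_1-i\sqrt{1-\eta/2}\;e_2=\cos\vartheta|00\rangle+\sin\vartheta|11\rangle,$$
where $\sin2\vartheta=1-\eta$. An operator into this subspace reads $K=\phi k+e_3l$, with row vectors $k$ and $l$.

Up to exchange and phases, the only pair with $\beta_1^\perp\otimes\beta_2^\perp$ orthogonal to the subspace is
$$\beta_{1,2}\propto\sqrt{\cos\vartheta}\,|0\rangle\pm\sqrt{\sin\vartheta}\,|1\rangle .$$
Put $\varsigma=\sqrt{1-\eta}$. Then $k_0=\sqrt\eta\,k$ and $k_{1,2}=(l\pm\varsigma k)/\sqrt2$ up to phases. Completing the square in (S5) gives
$$W=\kappa\,k^\dagger k+\frac{2\,(l-d\varsigma k)^\dagger(l-d\varsigma k)}{\tau(1-D)},\qquad\kappa=\frac\eta z+\frac{2(1-\eta)}\tau .\tag{S6}$$

Equivalently, $W=K^\dagger QK$. In the basis $(\phi,e_3)$,
$$Q=\begin{pmatrix}\eta/z+(1-\eta)X/2&\varsigma\Delta/2\\ \varsigma\Delta/2&X/2\end{pmatrix},\qquad X=\frac1{x_1}+\frac1{x_2},\quad\Delta=\frac1{x_1}-\frac1{x_2}.\tag{S7}$$
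For $\tau=1$ and $\rho=\operatorname{diag}(\lambda_1,\lambda_2)$, expansion gives
$$(1-D)\det(C-Q\rho)=\Big(C-\frac{\eta\lambda_1}D\Big)(C-2\lambda_2-CD)-2\lambda_1(1-\eta)(C-2\lambda_2).\tag{S8}$$

We call a rank-two operator $K$ *balanced* if $W\propto1$ for some $d$, with $\tau=1$.

**Lemma 2.** *Let $K$ map into the triplet space, and let $\lambda_1\ge\lambda_2$ be the eigenvalues of $K^\dagger K$. Then $K$ is realized at cost $3\lambda_1+\lambda_2$ without loss of ancilla light.*

*Proof.* Take $\tau=1$. If $\eta=0$, the choice $d=0$ gives $W=2K^\dagger K$, which suffices. Let $\eta>0$.

The norm $\|W\|$ is the larger eigenvalue of $Q\rho$, where $\rho=KK^\dagger$. For $D\le1/3$ we have $Q_{11}\ge Q_{22}$. For a suitable sign of $d$, therefore,
$$\operatorname{Tr}Q\rho\le\lambda_1Q_{11}+\lambda_2Q_{22}.$$
The determinant of $Q\rho$ depends only on $\lambda_1\lambda_2$ and $\det Q$. At fixed determinant the larger eigenvalue increases with the trace. It thus suffices to treat $\rho=\operatorname{diag}(\lambda_1,\lambda_2)$.

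Put $C=3\lambda_1+\lambda_2$. Since $C>3\lambda_2\ge\lambda_2Q_{22}$, we only need (S8) to be nonnegative.

- If $3\eta\lambda_1\ge2\lambda_2$, take $D=1/3$. Then (S8) equals $\tfrac23\lambda_2(3\eta\lambda_1-2\lambda_2)\ge0$.
- Otherwise take $D=\eta\lambda_1/(2\lambda_2)<1/3$. Then (S8) equals $(C-2\lambda_2)(\lambda_1-\lambda_2)(1-3D)\ge0$. ∎

**Lemma 3.** *Let $K$ have rank two and map into the triplet space. Then*
$$c(K)\ge2(\lambda_{\max}+\lambda_{\min})\big(\operatorname{Re}KK^\dagger\big),$$
*where the eigenvalues are those of the real $3\times3$ matrix. Equality holds if $K$ is balanced.*

*Proof.* By homogeneity, assume that a network realizes $K$. We must show that $\lambda_{\max}+\lambda_{\min}\le1/2$.

By Lemma 1(ii) and (S6), $KK^\dagger\le\rho_0$, where
$$\kappa\rho_0=(\phi+d\varsigma e_3)(\phi+d\varsigma e_3)^\dagger+\tfrac12\kappa\tau(1-D)\,e_3e_3^\dagger .$$
The sum $\lambda_{\max}+\lambda_{\min}$ is monotone in the operator order, so it suffices to evaluate it for $\operatorname{Re}\rho_0$.

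Put $\zeta=\tau(1-D)/z$. Terms containing $\eta$ are absent when $\eta=0$. The matrix $\kappa\operatorname{Re}\rho_0$ has the eigenvalue $1-\eta/2$ on $e_2$. On $(e_1,e_3)$ it has the block
$$R=\begin{pmatrix}\eta/2&-d\varsigma\sqrt{\eta/2}\\-d\varsigma\sqrt{\eta/2}&1-\eta+\eta\zeta/2\end{pmatrix}.$$
Since $z\le\tau$, we have $\zeta\ge1-D$. Hence
$$\det\big[R-(1-\eta/2)\big]=-\tfrac12\eta(1-\eta)(\zeta-1+D)\le0 .$$
So $1-\eta/2$ is the middle eigenvalue, and the other two sum to
$$\operatorname{Tr}R=1-\eta+\tfrac12\eta(1+\zeta).$$
Finally, $z(1+\zeta)=1+z-z/\tau\le1$ and $\tau\le1$. Therefore $\operatorname{Tr}R\le\kappa/2$, as required.

If $\tau=1$ and $W=1$, then $KK^\dagger=\rho_0$ and $\operatorname{Tr}R=\kappa/2$. This proves the equality statement. ∎

## III. Success probability $1/4$ for every prior

Lemma 2 alone is not enough for a channel with two Kraus operators. We shall find one particularly cheap operator in their span, and its saving will pay for the other.

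Let $\chi$ be a unit vector with Bloch vector $\mathbf n$. Then
$$S_\chi=\mathbf t\langle\chi|-\mathbf n\langle\chi^\perp|,\qquad\mathbf t=\mathbf t_1+i\mathbf t_2,$$
where $(\mathbf t_1,\mathbf t_2,\mathbf n)$ is a real orthonormal frame. In particular, $\operatorname{Re}S_\chi S_\chi^\dagger=1$.

Put $\mathbf e=G\mathbf n/|G\mathbf n|$ and $\gamma=\mathbf e\cdot G^2\mathbf e$. Note that $\gamma\le1/2$, because $p_j\ge0$. The component of $G\mathbf t$ orthogonal to $\mathbf e$ has squared norm $\operatorname{Tr}G^2-\gamma=1-\gamma$. Let $\hat\phi$ be that component, normalized. Then
$$K_\chi=\hat\phi\,\hat k+\mathbf e\,l,\qquad\hat k=\sqrt{1-\gamma}\,\langle\chi|L,\qquad l=\mathbf e^TK_\chi .\tag{S9}$$
This is the form of Sec. II B, up to opposite phases in $\hat\phi$ and $\hat k$. The real and imaginary parts of $\hat\phi$ are linearly independent, so $\eta=1-|\hat\phi\cdot\hat\phi|>0$.

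**Lemma 4.** *The family* (S1) *contains a balanced operator.*

*Proof.* Write $l=b\hat k+l_\perp$ with $l_\perp\perp\hat k$. Since $K_\chi$ has rank two, $l_\perp\neq0$. Define $D\in(0,1)$ by
$$\frac{\|l_\perp\|^2}{\|\hat k\|^2}=(1-D)\Big(\frac\eta{2D}+1-\eta\Big).\tag{S10}$$
The right side decreases strictly from $\infty$ to $0$. Hence $D$ is unique and depends continuously on $\chi$.

Consider the continuous function
$$\Xi(\chi)=b^2+D\,\hat\phi\cdot\hat\phi$$
on the unit sphere $S^3\subset\mathbb C^2$. Under $\chi\to e^{i\delta}\chi$, both $\hat\phi$ and $b$ are multiplied by $e^{2i\delta}$, while $D$ is unchanged. Thus $\Xi(e^{i\delta}\chi)=e^{4i\delta}\Xi(\chi)$.

If $\Xi$ had no zero, it would have a continuous logarithm, because $S^3$ is simply connected. This is impossible, since its phase winds four times along the loop $e^{i\delta}\chi$.

At a zero of $\Xi$, rephase $\hat\phi$ and $\hat k$ so that $\phi\cdot\phi=-(1-\eta)$. Then $b^2=D\varsigma^2$, so $l-d\varsigma k=l_\perp$ for one sign of $d=\pm\sqrt D$. Equations (S6) and (S10) now give $W=\kappa\|k\|^2\,1$. ∎

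**Lemma 5.** *If* (S3) *holds, every $K_\chi$ satisfies $\|l\|^2\le2\|k\|^2$.*

*Proof.* We have $LL^\dagger\propto1-\mathbf y\cdot\boldsymbol\sigma$. By (S2) and (S9), the claim $\operatorname{Tr}K_\chi^\dagger K_\chi\le3\|k\|^2$ reads
$$1-\mathbf y\cdot\Pi\mathbf n\le(1+\theta)(1-\mathbf y\cdot\mathbf n),\qquad\theta=2-3\gamma\ge\tfrac12 .$$
Since $\mathbf y=\Pi\mathbf s$ with $|\mathbf s|\le1$, it suffices to show that $|\Pi(1+\theta-\Pi)\mathbf n|\le\theta$.

Put $\xi_j=\theta-p_j$. Then $|\xi_j|\le\theta$ and $p_j(1+\theta-p_j)=\theta-2g_j^2\xi_j$. The weights $\omega_j=g_j^2n_j^2/|G\mathbf n|^2$ sum to one. They satisfy $\sum_j\omega_jg_j^2=\gamma$ and $\sum_j\omega_j\xi_j=1-\gamma$. Therefore
$$\begin{aligned}\theta^2-|\Pi(1+\theta-\Pi)\mathbf n|^2&=4|G\mathbf n|^2\sum_j\omega_j\big(\theta\xi_j-g_j^2\xi_j^2\big)\\&\ge4|G\mathbf n|^2\,\theta\,(1-\gamma-\theta\gamma)\\&=4|G\mathbf n|^2\,\theta\,(1-3\gamma+3\gamma^2)>0.\qquad∎\end{aligned}$$

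**Lemma 6.** *A balanced operator with $\eta>0$ and $\|l\|^2\le2\|k\|^2$ is realized at cost $\lambda_1+3\lambda_2$ without loss of ancilla light.*

*Proof.* Normalize $\|k\|=1$, and put $\rho=KK^\dagger$ and $t=\eta(1-D)/(4D)$. Since $W\propto1$, the rows $k$ and $l-d\varsigma k$ in (S6) are orthogonal, and
$$\|W\|=2-\eta+4t,\qquad\|l\|^2=1-\eta+2t,\qquad\det\rho=2t+(1-D)(1-\eta).$$
Here $\rho$ is regarded as a $2\times2$ matrix on the range of $K$. It follows that $\|W\|=\operatorname{Tr}\rho+2t$, so it suffices to prove $\lambda_2\ge t$.

The hypothesis gives $t\le(1+\eta)/2\le1$. Hence $\eta-t\ge-(1-\eta)/2$ and $1-D=4t/(\eta+4t)\ge4t/5$. Therefore
$$\det(\rho-t)=t(\eta-t)+(1-D)(1-\eta)\ge t(1-\eta)\Big(\frac45-\frac12\Big)\ge0 .$$
Also $\operatorname{Tr}(\rho-t)=2-\eta>0$. Thus $\rho\ge t$. ∎

**Proof of Theorem 2(b).** Choose an optimal cloner as in the Proposition. For type 1, Lemma 2 gives cost 4.

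For types 2 and 3, the span of the Kraus operators contains a nonzero $K'$ realized at cost at most $\lambda_1'+3\lambda_2'$. Here $\lambda_1'\ge\lambda_2'$ are the eigenvalues of $K'^\dagger K'$.

- For type 2, take $K'=|\beta\beta\rangle\langle\xi|$. The network $u_1=\beta$, $u_2=0$, $A_1=0$, $A_2=|\beta\rangle\langle\xi|/\|\xi\|$ realizes it at cost $\lambda_1'$.
- For type 3, apply Lemmas 4, 5 and 6.

After rescaling, $K'$ belongs to a Kraus pair $(K,K')$ of the same channel, obtained by unitary mixing of the original pair. The eigenvalues of $K^\dagger K$ are $1-\lambda_2'\ge1-\lambda_1'$. By Lemma 2, the total cost is at most
$$3(1-\lambda_2')+(1-\lambda_1')+\lambda_1'+3\lambda_2'=4 .$$
Equation (4) gives $P\ge1/4$. ∎

## IV. Limits on the success probability

Suppose that a device realizes $\mathcal E$ with probability $P$. Almost every network that it uses applies an operator of cost at most 1 from the span of the Kraus operators $K_i$ of $\mathcal E$. Let $\ell$ be a quadratic form with $\ell\le c$ on this span. Averaging $\ell$ over the networks gives
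$$P\sum_i\ell(K_i)\le1.\tag{S11}$$

### A. Proof of Theorem 3

*Zero mean.* By Sec. I B, every Kraus operator of an optimal cloner equals some $GS_\chi$. It has $\operatorname{Re}KK^\dagger=\|\chi\|^2G^2$ and $\operatorname{Tr}K^\dagger K=\|\chi\|^2$. Lemma 3 gives
$$c(K)\ge2(1-g_{\rm mid}^2)\operatorname{Tr}K^\dagger K .$$
By (S11), $P$ cannot exceed the value (7).

By Lemmas 3 and 4, equality holds in the cost bound for some unit $\chi$. The operator $GS_{\chi^\perp}$ is obtained from $GS_\chi$ by complex conjugation and $\sigma_2$ on every qubit, up to a phase. It therefore has the same cost. These two operators form an optimal cloner with $\mathbf s=0$, which attains (7). Finally, $\max_jg_j^2\le1/2$ implies $g_{\rm mid}^2\ge1/4$, so $P_{\max}\ge1/3$.

*Axial symmetry.* Let $K\neq0$ lie in the span of $K_H$ and $K_V$. It has rank two. After a rotation about the axis and a change of phase,
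$$K|0\rangle=r_0|00\rangle+b_0|\psi_+\rangle,\qquad K|1\rangle=r_1|11\rangle+b_1|\psi_+\rangle,$$
with real coefficients.

Then $e_2$ is an eigenvector of $\operatorname{Re}KK^\dagger$ with eigenvalue $(r_0^2+r_1^2)/2$. The same number is a diagonal entry of the remaining $2\times2$ block, so it is the middle eigenvalue. Lemma 3 gives
$$c(K)\ge\operatorname{Tr}K^\dagger K+\|\langle\psi_+|K\|^2 .$$
By (S11), $P$ cannot exceed the value (6).

For $K=r|00\rangle\langle0|+b|\psi_+\rangle\langle1|$, take $\tau=1$, $\beta_1=\beta_2=|0\rangle$ and $D=r^2/(r^2+2b^2)$. Then $W=(r^2+2b^2)\,1$, which attains the cost bound. The network of Lemma 1 is a lossless beam splitter with transmittances $(1\pm d)/2$ for the two polarizations. The same construction applies to $K_V$. Hence (6) is attained, and (S4) gives $P_{\max}\ge1/3$. ∎

### B. Proof of Theorem 2(c)

Take two equiprobable states with Bloch vectors $(\pm\sin\theta,0,\cos\theta)$. Their optimal cloner was found in Ref. [2]. We derive it here together with its uniqueness.

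For this prior, $w_1=b\sigma_1$, $w_2=0$ and $w_3=\operatorname{diag}(w_+,w_-)$, where
$$b=\tfrac12\sin^2\theta,\qquad w_\pm=\tfrac12\cos\theta\,(1\pm\cos\theta).$$
Put $K_{ji}=\langle e_j|K|i\rangle$ and $Y=\operatorname{diag}(y_0,y_1)$. After absorbing phases, $q$ splits on the triplet space into
$$\begin{pmatrix}y_0&-w_+&0\\-w_+&y_0&-b\\0&-b&y_1\end{pmatrix},\qquad\begin{pmatrix}y_1&-w_-&0\\-w_-&y_1&-b\\0&-b&y_0\end{pmatrix}.$$
These act on $(K_{10},K_{20},K_{31})$ and $(K_{11},K_{21},K_{30})$, respectively.

Given $\nu\in(0,1)$, choose $\theta\in(0,\pi/2)$ and $Y$ by
$$\frac{w_+}b=\frac{\cos\theta}{1-\cos\theta}=\frac{\nu\sqrt{1+\nu^2}}{1-\nu^2},\qquad y_0=\frac{w_+}\nu,\qquad y_1=\frac b{\sqrt{1+\nu^2}} .$$
The first block has the positive null vector $(\nu,1,\sqrt{1+\nu^2})$. It is therefore positive semidefinite with a one-dimensional kernel.

Comparing Schur complements shows that the second block is positive definite if $w_+y_1>w_-y_0$, that is, if $b/w_->\sqrt{1+\nu^2}/\nu$. This holds because $b/w_-=2+b/w_+$, so that
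$$\frac b{w_-}-\frac{\sqrt{1+\nu^2}}\nu=2-\frac{2\nu}{\sqrt{1+\nu^2}}>0 .$$

The null vector is proportional to an isometry $V$ with $V|0\rangle\propto\nu e_1+ie_2$ and $V|1\rangle\propto e_3$. Hence $V$ is the unique optimal cloner. Its parameter $\eta=2\nu^2/(1+\nu^2)$ takes every value in $(0,1)$.

Suppose that a network realizes $V/\sqrt C$ with $C\ge3$. By Lemma 1(ii), $Q\le C$. In the variables of (S7), we have $X>4$ and
$$\frac1z=\frac{X^2-\Delta^2}{4(X-4)},\qquad\tau\le1\iff\Delta^2\le X^2-4X .$$
If $C=X/2$, then $\Delta=0$. Otherwise $Q\le C$ is equivalent to $\det(C-Q)\ge0$, and at fixed $X$ this determinant is affine in $\Delta^2$. So $Q\le C$ must also hold at one of the endpoints, $\Delta=0$ or $\tau=1$.

For $\Delta=0$, we obtain
$$C\ge Q_{11}=\frac{2-\eta}\tau+\frac\eta{1-\tau}\ge2+2\sqrt{\eta(2-\eta)}.\tag{S12}$$
For $\tau=1$, use (S8) with $\lambda_1=\lambda_2=1$. By the inequality of arithmetic and geometric means,
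$$\Big(C-\frac\eta D\Big)(C-2-CD)\le C\big(\sqrt{C-2}-\sqrt\eta\big)^2 .$$
Nonnegativity of (S8) therefore requires
$$\sqrt{\frac\eta{C-2}}+\sqrt{\frac{2(1-\eta)}C}\le1.\tag{S13}$$

Take $\eta=0.69$ and $C=3.9$. Inequality (S12) fails because $\eta(2-\eta)=0.9039>0.95^2$. Inequality (S13) fails because its two terms exceed $0.602$ and $0.398$. A network realizing a larger multiple of $V$ could be attenuated to realize $V/\sqrt{3.9}$. Hence $c(V)\ge3.9$, and $P\le10/39$.

Finally, take $\eta=1/2$, which corresponds to two states with overlap $1/2$. Then (S13) fails for every $C\in[3,4)$. Networks that lose no ancilla light have $\tau=1$, so they cannot exceed $P=1/4$. ∎
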